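\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr A}
\newcommand{\sI}{\mathscr I}
\newcommand{\BB}{\mathscr B}
\newcommand{\PP}{\mathscr P}
\newcommand{\UU}{\mathscr U}
\newcommand{\XX}{\mathscr X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\chr}{char}

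\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\begin{document}

\title[Local-global principle for groups of type $A_n$]
{A short proof of the local-global principle for groups of type $A_n$
over semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected group of type $A_n$ over a semi-global field of
good residue characteristic. Suresh expressed the obstruction to the
local-global principle for $G$-torsors through $R$-equivalence classes, and
deduced that it vanishes in three cases. We give a short proof of these
theorems which treats inner and outer forms together. The analysis at a closed
point of a model is reduced to one construction, that of a graded order which
is self-dual for the trace form.
\end{abstract}

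\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field with residue field $\kappa$, and
let $F$ be a semi-global field over $K$, that is, the function field of a
$K$-curve. Write $\Omega_F$ for the set of divisorial valuations of $F$. These
are the valuations attached to the codimension one points of regular proper
models of $F$. For a linear algebraic group $G$ over $F$, the failure of the
local-global principle for $G$-torsors is measured by
$$\Sha_{div}(F,G)=\ker\Big(H^1(F,G)\to\prod_{\nu\in\Omega_F}H^1(F_\nu,G)\Big).$$

Work on this set starts from the patching method of Harbater, Hartmann and
Krashen (\cite{HHK1}, \cite{HHK2}). Colliot-Th\'el\`ene, Parimala and Suresh
(\cite{CTPS}) conjectured that it is trivial when $K$ is $p$-adic and $G$ is
semisimple and simply connected. For type $A_n$ and good $p$ this was proved in
\cite{PPS} and \cite{PS}. Over general residue fields there are simply
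connected counterexamples (\cite{six}). Suresh (\cite{S}) proved the following
four theorems, and the purpose of this paper is to give a simpler proof of them.

Groups of type $A_n$ are taken to be absolutely almost simple; for Weil
restrictions see (\ref{weil}). As in \cite{S}, a characteristic is {\it good}
for $G$ if it does not divide $n+1$ when $G$ is of inner type, and does not
divide $2(n+1)$ when $G$ is of outer type. Characteristic $0$ is good. We write
$\cd_d$ for the largest of the $\cd_\ell$ with $\ell$ a prime factor of $d$.

\begin{theorem}\label{A}
Let $G$ be a simply connected $F$-group of type $A_n$ for which $\chr(\kappa)$
is good. If $\cd_{n+1}(\kappa)\le 1$, then $\Sha_{div}(F,G)$ is trivial.
\end{theorem}

\begin{theorem}\label{B}
Let $G$ be a simply connected $K$-group of type $A_n$ for which $\chr(\kappa)$
is good. If $\cd_{n+1}(\kappa)\le 2$, then $\Sha_{div}(F,G)$ is trivial.
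\end{theorem}

\begin{theorem}\label{C}
Let $G$ be a simply connected $K$-group of type $A_n$ for which $\chr(\kappa)$
is good. If $F$ is the function field of a curve with good reduction, then
$\Sha_{div}(F,G)$ is trivial.
\end{theorem}

All three come from a formula for the obstruction. Its notation is recalled in
\S\ref{global}.

\begin{theorem}\label{D}
Let $G$ be a simply connected $F$-group of type $A_n$ for which $\chr(\kappa)$
is good. For a suitable regular proper model of $F$ and a suitable finite set
$\PP$ of closed points on it,
$$\Sha_{div}(F,G)\simeq\prod_{U\in\UU}G(F_U)/R\ \Big\backslash\
\prod_{\wp\in\BB}G(F_\wp)/R\ \Big/\ \prod_{P\in\PP}G(F_P)/R.$$
\end{theorem}

The hypothesis on $\chr(\kappa)$ is left implicit in \cite[Theorem 1.4]{S}. It
appears in \cite[Theorems 12.1 and 14.3]{S}, which that statement summarizes;
see also (\ref{period}).

We keep the plan of \cite{S}: an injectivity and a surjectivity statement at
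each closed point of a model, then patching, then vanishing at the branches.
The main change is at the closed points. There \cite{S} describes the tame
extensions of a two dimensional complete field, decomposes Brauer classes, and
lifts splitting fields, norms and elements of $SK_1$ in several stages. For
unitary groups it also uses the theorem of Gille and Parimala on twisted flag
varieties (\cite{GP1}). That theorem, like their later comparison of divisorial
and patching obstructions for reductive groups (\cite{GP2}), rests on the
theory of loop torsors (\cite{Gi}).

We use none of these results. We adjoin roots of the two local parameters and
construct a graded order which is its own dual for the trace form.
Self-duality makes the order free and supplies it with idempotents, and the
local statements follow from the lemmas of Nakayama and Hensel. The patching
step then becomes a computation with abelian groups, in which isotropy plays no
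part.

Several ideas are borrowed. Passing from a ramified order to a graded Rees
algebra, or to a root stack, goes back to Reiten and Van den Bergh
(\cite{RV}) and to Lieblich (\cite{Li}); see also \cite{FIOS}. The functions in
(\ref{gauge}) are modelled on the gauges of Tignol and Wadsworth (\cite{TW}).
The computation in \S\ref{hensel} adapts those of Platonov, Ershov,
Yanchevski\u\i, and Hazrat and Wadsworth (\cite{Pl}, \cite{Er}, \cite{Y2},
\cite{HW}). The approximation in (\ref{factor}) is an explicit variant of those
in \cite[\S2]{HHK1} and \cite[\S3]{GP1}.

The paper is arranged as follows. Notation and classical facts are in
\S\ref{prel}. We construct the order in \S\ref{orders} and deduce the local
statements in \S\ref{local}. In \S\ref{hensel} we prove a vanishing theorem
over henselian fields. Theorems \ref{D} and \ref{C} are proved in
\S\ref{global}, and Theorems \ref{A} and \ref{B} in \S\ref{cd}.

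\section{Preliminaries}\label{prel}

In this section we set up a notation common to the inner and outer cases, and
state the classical results that we need.

Let $F$ be an infinite field, $G$ a simply connected $F$-group of type $A_n$ and
$d=n+1$. There is a central simple algebra $A$ of degree $d$ over an \'etale
$F$-algebra $L$ such that either $L=F$ and $G=SL_1(A)$ (the {\it inner case}),
or $[L:F]=2$ and $G=SU(A,\tau)$ for an $L/F$-involution $\tau$ (the {\it outer
case}); see \cite[26.9]{KMRT}. We keep this presentation when extending
scalars, so $L=F\times F$ is allowed in the outer case. Define a torus $Q$ and
a homomorphism $\rho:GL_1(A)\to Q$ of $F$-groups by
$$\begin{array}{lll}
Q=\G_m,&\rho(a)=\Nrd(a)&\text{in the inner case,}\\[2pt]
Q=R^1_{L/F}\G_m,&\rho(a)=\Nrd(a)/\tau(\Nrd(a))&\text{in the outer case.}
\end{array}$$
Let $H$ be the kernel of $\rho$. For a field $M\supseteq F$, or a finite product
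of such fields, put $A_M=A\otimes_FM$. Let $\Sigma(M)\subseteq H(M)$ be the
group generated by the commutators of $A_M^*$ and, in the outer case, the
$\tau$-symmetric units. The abelian group
$$W(M)=H(M)/\Sigma(M)$$
is $SK_1(A_M)$ in the inner case and $SUK_1(A_M,\tau)$ in the outer case
(\cite[17.26]{KMRT}). It depends only on the Brauer class of $A_M$
(\cite[\S23]{Dr}, \cite[Lemma 3]{Y1}). We use the following facts.

\smallskip
\noindent{\bf (F1)} There is an isomorphism $G(M)/R\simeq W(M)$, functorial in
$M$ (Voskresenski\u\i\ \cite[\S18.2]{Vo}, Chernousov and Merkurjev \cite{CM}).

\smallskip
\noindent{\bf (F2)} The group $Q(M)/\rho(A_M^*)$ is functorially identified
with $H^1(M,G)$ in the inner case, and with the kernel of
$H^1(M,G)\to H^1(M,U(A,\tau))$ in the outer case. This comes from the cohomology
sequence of $\Nrd$ and the equality $\Nrd(U(A,\tau)(M))=\rho(A_M^*)$
(\cite[\S29 and p.~202]{KMRT}).

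\smallskip
\noindent{\bf (F3)} Let $k$ be a field with $d\in k^*$ and $\cd_d(k)\le2$. Let
$B$ be a central simple algebra of degree dividing $d$ over a finite extension
of $k$. Then $\Nrd_B$ is surjective (\cite[Theorem 24.8]{Su}). Moreover
$SK_1(B)=1$, and $SUK_1(B,\theta)=1$ for every $k$-linear unitary involution
$\theta$ (Yanchevski\u\i; see \cite{GB} for the version with $\cd_\ell$).

\smallskip
We call $A$ {\it unramified} at a discrete valuation of $F$ if it comes from an
Azumaya algebra over a finite \'etale algebra over the valuation ring. Over the
completion, the underlying division algebras then have value group $\Z$.

A henselian valuation $v$ extends uniquely to any finite dimensional division
algebra $D$. We write $\Gamma_D$ for the value group and $\bar D$ for the
residue algebra. An element $u$ is a {\it $1$-unit} if $v(u-1)>0$. The next
lemma is a form of Platonov's congruence theorem, with the proof used in
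\cite[Proposition 8.3]{S}.

\begin{lemma}\label{cong}
Let $D$ be a central division algebra over a henselian field $L$, of degree $r$
invertible in $\bar L$. Every $1$-unit $u$ of $D$ is congruent modulo
$[D^*,D^*]$ to a $1$-unit of $L$.
\end{lemma}

\begin{proof}
By Hensel's lemma $u=u_1^r$ for a $1$-unit $u_1$ of $L(u)$. By Wedderburn's
factorization theorem, $\Nrd(u_1)$ is a product of $r$ conjugates of $u_1$. So
it is a $1$-unit congruent to $u$.
\end{proof}

\section{Graded orders over two dimensional complete rings}\label{orders}

Let $R$ be a complete regular local ring of dimension two, with maximal ideal
$\m=(\pi,\delta)$, residue field $k$ and fraction field $F$. The letter $\q$
denotes a height one prime of $R$, with valuation $v_\q$ and completion $F_\q$.
Let $A$ be a central simple algebra over a field $L$ with $[L:F]\le2$. We assume
that $m=[L:F]\ind(A)$ is invertible in $R$, and that $A$ is unramified at every
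$\q$ not containing $\pi\delta$. Put $\tr=\mathrm{Tr}_{L/F}\circ\Trd$.

We allow $A$ to carry an $L/F$-involution $\sigma$ which is hyperbolic over
$F_\q$ whenever $L\otimes F_\q$ is a field. If none is given, the assertions
about $\sigma$ are to be ignored. In this section we attach a graded order to
these data.

\begin{lemma}\label{gauge}
There are functions $w_\q:A\to\frac1m\Z\cup\{\infty\}$, infinite only at $0$,
such that:
\begin{enumerate}
\item[(i)] $w_\q$ extends $v_\q$, is $\sigma$-invariant, and satisfies
$$w_\q(a+b)\ge\min(w_\q(a),w_\q(b)),\qquad w_\q(ab)\ge w_\q(a)+w_\q(b);$$
\item[(ii)] $v_\q(\tr a)\ge w_\q(a)$, and for each $a\ne0$ there is $b\neq0$
with $v_\q(\tr(ab))=w_\q(a)+w_\q(b)$;
\item[(iii)] $w_\q$ is integer valued if $\pi\delta\notin\q$, and each $a$ has
$w_\q(a)\ge0$ for almost all $\q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $\sigma$-stable $R$-order $\Lambda$ in $A$. For almost all $\q$, the
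lattice $\Lambda_\q$ is self-dual for the form $\tr(ab)$. For these $\q$ take
$w_\q(a)=\sup\{i\mid a\in\q^i\Lambda_\q\}$.

For each remaining $\q$, the algebra $A_{F_\q}$ has one or two simple factors
$M_r(D)$ with $D$ a division algebra. Let $w_\q(a)$ be the least value of an
entry of $a$. To make this $\sigma$-invariant, choose the matrix presentations
as follows. If there are two factors, transport the presentation of one to the
other by $\sigma$. If there is one, write $\sigma$ as the adjoint of a hermitian
form $\langle1,-1,\dots,1,-1\rangle$.

Now (i) and (iii) are clear. The inequality in (ii) holds because the trace of
an element of $D$ is a sum of its conjugates over $F_\q$. Let $a_{ij}$ be an
entry of $a$ of least value, and let $b$ have the single nonzero entry
$a_{ij}^{-1}$, in position $(j,i)$ of the same factor. Then $w_\q(b)=-w_\q(a)$.
Also $\tr(ab)=[Z(D):F_\q]\deg(D)$ divides $m$, so it is a unit. Finally replace
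$b$ by a nearby element of $A$.
\end{proof}

Let $S=R[\pi^{1/m},\delta^{1/m}]$. This is a regular local ring with residue
field $k$. It is graded by $(\Z/m)^2$, with $R$ as its part of degree zero. By a
{\it monomial} we mean an element $z=\pi^{i/m}\delta^{j/m}$ with $i,j\in\Z$. The
homogeneous elements of $A\otimes_RS$ are the products $az$ with $a\in A$, and
we put $w_\q(az)=w_\q(a)+v_\q(z)$. Let
$$\sA\subset A\otimes_RS$$
be the additive span of the homogeneous elements $x$ with $w_\q(x)\ge0$ for all
$\q$. It is a $\sigma$-stable graded $S$-algebra, and it spans $A\otimes_RS$
over $F$. The $k$-algebra $\bar\sA=\sA\otimes_Sk$ inherits the grading.

\begin{prop}\label{order}
The $S$-module $\sA$ is free of finite rank. For every nonzero homogeneous
$\xi\in\bar\sA$ there is an idempotent $e\in\sA\cap A$ with
$0\ne\bar e\in\xi\bar\sA$.
\end{prop}

\begin{proof}
The dual $\sA^\#=\{x\in A\otimes_RS\mid\tr(x\sA)\subseteq S\}$ is graded, and it
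contains $\sA$ by (\ref{gauge}). Let $x$ be homogeneous with $w_\q(x)<0$ for
some $\q$. Choose $b\neq0$ with $v_\q(\tr(xb))=w_\q(x)+w_\q(b)$. Multiplying $b$
by a monomial if $\pi\delta\in\q$, and by an element of $F^*$ otherwise, we get
$w_\q(b)=0$. Multiplying further by an element of $R\setminus\q$, we get
$b\in\sA$. Since $\tr(xb)\notin S$, we have $x\notin\sA^\#$. Hence
$\sA=\sA^\#$.

As $\sA$ contains a basis over the fraction field of $S$, it lies in the
$S$-span of the dual basis. So it is finitely generated. Being a dual it is
reflexive, and therefore free, because $S$ is regular of dimension two.

By self-duality the trace form on $\bar\sA$ is nondegenerate. So there is a
homogeneous $\xi'$ such that $\xi\xi'$ has nonzero trace. As $k$ sits in degree
zero, $\xi\xi'$ has degree zero. It lifts to $c\in\sA\cap A$ with
$\tr(c)\in R^*$. The finite $R$-algebra $R[c]$ is a product of local rings. If
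$c$ lay in its radical, the eigenvalues of $c$ would lie in the radical of the
finite $R$-algebra they generate, and $\tr(c)$ would lie in $\m$. So $c$ is a
unit in some factor. The identity $e$ of that factor lies in $cR[c]$, and
$\bar e\ne0$ by Nakayama's lemma.
\end{proof}

The residue field of $F_\pi$ is complete for the valuation with parameter
$\delta$. Composing, we get a henselian valuation $v$ of rank two on $F_\pi$,
with value group $\Z v(\pi)\oplus\Z v(\delta)$ and residue field $k$. Over
$F_\pi$, the term $1$-unit always refers to $v$. Thus
\begin{equation}\label{mono}
F_\pi^*=R^*\,\pi^\Z\,\delta^\Z\cdot\{1\text{-units}\}.
\end{equation}
Let $O$ be the valuation ring of $v$ in the field $F_\pi\otimes_RS$. It dominates
$S$ and has residue field $k$, and $v$ maps the monomials bijectively onto its
value group.

\begin{lemma}\label{lead}
For every nonzero $x\in A_{F_\pi}$ there are $y\in A$ and a monomial $z$ such
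that $xz\in\sA\otimes_SO$ and $yz\in\sA$, and these two elements have the same
nonzero image in $\bar\sA$. In particular this image is homogeneous.
\end{lemma}

\begin{proof}
Lift a homogeneous basis of $\bar\sA$ to a homogeneous basis $(a_iz_i)$ of
$\sA$. Then $(a_i)$ is an $F$-basis of $A$. Write $x=\sum c_ia_i$, and choose
$z$ with $\min_iv(c_iz/z_i)=0$. For the indices $i$ attaining the minimum, use
(\ref{mono}) to write $c_i$ as a $1$-unit times $c_i'\in R^*\pi^\Z\delta^\Z$.
Then $c_i'z/z_i\in R^*$. Take $y=\sum c_i'a_i$, summed over these indices.
\end{proof}

\section{Local injectivity and local surjectivity}\label{local}

We keep the notation of \S\ref{orders}. In this section we apply the order $\sA$
first to hermitian forms and then to reduced norms.

\begin{prop}\label{herm}
Suppose that $[L:F]=2$ and that the division algebra $D$ of $A$ has an
$L/F$-involution $\theta$. Let $h$ be a nondegenerate hermitian form over
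$(D,\theta)$ which is hyperbolic over $F_\q$ whenever $L\otimes F_\q$ is a
field. Then $h$ is hyperbolic.
\end{prop}

\begin{proof}
Suppose not. By Witt cancellation we may assume that $h$ is nonzero and
anisotropic. Apply \S\ref{orders} to the endomorphism algebra $A$ of $h$ and the
adjoint involution $\sigma$. Whether or not $L\otimes F_\pi$ is a field, there
is a nonzero $x\in A_{F_\pi}$ with $\sigma(x)x=0$. By (\ref{lead}) there is a
nonzero homogeneous $\xi\in\bar\sA$ with $\sigma(\xi)\xi=0$. The idempotent $e$
of (\ref{order}) then satisfies $\sigma(\bar e)\bar e=0$.

Put $b=e-\sigma(e)$. Since $(1-\bar b)\bar e=0$, the element $1-b$ lies in a
maximal ideal $\mathfrak n$ of the $\sigma$-stable ring $R[b]$. As
$1+b\in\sigma(\mathfrak n)$ and $2\in R^*$, we have
$\sigma(\mathfrak n)\ne\mathfrak n$. So the identity $f$ of the local factor of
$R[b]$ at $\mathfrak n$ satisfies $\sigma(f)f=0$. The image of $f$ is a nonzero
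totally isotropic subspace, a contradiction.
\end{proof}

An element of $L\otimes F_\q$ is a {\it unit at $\q$} if it has value zero at
each place above $\q$.

\begin{prop}\label{norm}
Let $x\in A_{F_\pi}^*$ be such that $\lambda=\Nrd(x)$ lies in $L^*$. Suppose
that for each $\q$ not containing $\pi\delta$ there is $x_\q\in A_{F_\q}^*$ such
that $\lambda/\Nrd(x_\q)$ is a unit at $\q$. Then
$x\in A^*\,[A_{F_\pi}^*,A_{F_\pi}^*]$.
\end{prop}

\begin{proof}
By elementary row operations we may assume that $A$ is a division algebra, of
degree $r$ say. Then $e=1$ in (\ref{order}), so {\it every nonzero homogeneous
element of $\bar\sA$ is invertible}. By (\ref{lead}), every nonzero element of
$A_{F_\pi}$ is a monomial times a unit of $\sA\otimes_SO$. Hence $A_{F_\pi}$ is
a division algebra, and by symmetry so is $A_{F_\delta}$.

Put $\sA_\q=\sA\otimes_RR_\q$. Note that if $\pi\delta\notin\q$ and $az$ is a
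homogeneous unit of $\sA_\q$, then $a^{\pm1}$ are integral over $R_\q$, so
$\Nrd(a)$ is a unit at $\q$.

We first remove the zeros and poles of $\lambda$ outside $\pi\delta$. By density
we may take all $x_\q$ in $A^*$, and almost all equal to $1$. Put $x_\q=1$ for
$\q=(\pi),(\delta)$. Then $\sI=\bigcap_\q x_\q\sA_\q$ is a graded right
$\sA$-module. It is a reflexive $R$-lattice with $\sI_\q=x_\q\sA_\q$
(\cite[VII, \S4.3]{Bo}). So it has depth two and is free over $S$, of the same
rank as $\sA$.

Choose a homogeneous $az\in\sI$ with nonzero image in $\sI\otimes_Sk$. The
annihilator of this image in $\bar\sA$ is a proper graded right ideal, hence
zero. Comparing dimensions and using Nakayama's lemma, we get $\sI=az\sA$. Thus
$x_\q^{-1}az\in\sA_\q^*$ for all $\q$. Replacing $x$ by $a^{-1}x$, we may assume
that $\lambda$ is a unit at every $\q$ not containing $\pi\delta$.

Now take $y$ and $z$ as in (\ref{lead}). Since $yz\in\sA^*$, replacing $x$ by
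$y^{-1}x$ preserves the last assumption. After this, $x-1$ lies in
$\sA\otimes_SO$ and maps to zero in $\bar\sA$. Its characteristic polynomial
reduces to a power of the variable, so $x$ is a $1$-unit. By (\ref{cong}) we may
assume that $x$ is a $1$-unit of $L\otimes F_\pi$. Then $\lambda=x^r$, and it
remains to show that $x\in L$.

The norm $N_{L/F}(\lambda)$ lies in $R^*\pi^\Z\delta^\Z$ and has value zero
under $v$, so it lies in $R^*$. As $L\otimes F_\pi$ and $L\otimes F_\delta$ are
fields, $\lambda$ is also a unit at $(\pi)$ and $(\delta)$. Hence $\lambda$ is
integral over $R$, and $R[\lambda]$ is a complete local domain dominated by the
valuation ring of $v$. By Hensel's lemma it contains a $1$-unit whose $r$-th
power is $\lambda$. Such a $1$-unit is unique in $L\otimes F_\pi$, so it is $x$.
\end{proof}

We return to the notation of \S\ref{prel}, so $L$ may now be split.

\begin{theorem}\label{loc}
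Let $G$ be a simply connected $F$-group of type $A_n$. Suppose that $[L:F]d$ is
invertible in $R$ and that $A$ is unramified at every $\q$ not containing
$\pi\delta$.
\begin{enumerate}
\item[(i)] In the outer case, a $U(A,\tau)$-torsor which is trivial over every
$F_\q$ is trivial.
\item[(ii)] If $\mu\in Q(F)$ lies in $\rho(A_{F_\q}^*)$ for every $\q$, then
$\mu\in\rho(A^*)$.
\item[(iii)] The map $W(F)\to W(F_\pi)$ is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
If $L$ is split, (i) is Hilbert's Theorem 90. Otherwise $\tau$ is adjoint to a
hermitian form $h$, and the torsor is given by a form $h'$ which is isometric to
$h$ over every $F_\q$. By (\ref{herm}), $h'\perp-h$ is hyperbolic. So
$h'\simeq h$.

Let $\mu$ be as in (ii), and let $x\in A_{F_\pi}^*$ satisfy $\rho(x)=\mu$. We
claim that $x\in A^*\,\Sigma(F_\pi)$. This gives (ii), and for $\mu=1$ it gives
(iii). In the inner case the claim follows at once from (\ref{norm}).

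In the outer case write $\mu=\lambda/\tau(\lambda)$ with $\lambda\in L^*$. Then
$\lambda\in F_\q^*\Nrd(A_{F_\q}^*)$ for all $\q$, and $\lambda=c\Nrd(x)$ with
$c\in F_\pi^*$. We are free to multiply $\lambda$ by elements of $F^*$. Since
$R$ is factorial and $\lambda$ is a unit at almost all $\q$, we can arrange that
$\lambda$ is a unit times a reduced norm at every $\q$ not containing
$\pi\delta$. By (\ref{mono}) we can also make $c$ a $1$-unit. Then $c=c_1^d$
with $c_1\in F_\pi^*\subseteq\Sigma(F_\pi)$, and $\lambda=\Nrd(c_1x)$. Now apply
(\ref{norm}) to $c_1x$ in each simple factor of $A$.
\end{proof}

\section{The groups $SK_1$ and $SUK_1$ over a henselian field}\label{hensel}

In this section we prove one vanishing result which covers the branch fields in
both (\ref{A}) and (\ref{B}).

Let $D$ be a central division algebra over a henselian field $L$. Suppose that
its class is $\alpha+(\chi,\varpi)$, where $\alpha$ is an unramified class,
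$\chi$ is an unramified character and $\varpi\in L^*$. We recall the following
from \cite[\S5]{JW} and \cite{Er}. The centre $Z$ of $\bar D$ lies in the cyclic
extension of $\bar L$ defined by $\chi$, and $\deg D=[Z:\bar L]\deg\bar D$.
Conjugation induces an isomorphism $\Gamma_D/\Gamma_L\simeq\Gal(Z/\bar L)$. For
$a\in D$ of value zero,
\begin{equation}\label{ershov}
\overline{\Nrd_D(a)}=N_{Z/\bar L}(\Nrd_{\bar D}(\bar a)).
\end{equation}

\begin{prop}\label{vanish}
Let $G$ be a simply connected group of type $A_n$ over a complete discretely
valued field $E_0$ whose residue characteristic is good for $G$. Let $(E,v)$ be a
henselian valued extension of $E_0$, of any rank, with residue field $k$. If
$\cd_{n+1}(k)\le2$, then $G(E)/R$ is trivial.
\end{prop}

\begin{proof}
Let $A$ be the algebra of $G$ and let the field $L_0$ be its centre. If $L_0$
embeds in $E$ over $E_0$, we replace $E_0$ by $L_0$ and are in the inner case.
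So we may assume that $L=L_0\otimes E$ is a field. Let $D$ be the division
algebra of $A_E$. By Witt's theorem the class of $A$ has the form
$\alpha+(\chi,\varpi)$ for any parameter $\varpi$ of $L_0$, so the facts above
apply to $D$.

We form $H$ and $\Sigma$ from $D$, using an $L/E$-involution $\tau$ of $D$ in
the outer case. By (F1) we must show that every $a\in H(E)$ lies in $\Sigma(E)$.
It is enough to turn $a$ into a $1$-unit by multiplying it by elements of
$\Sigma(E)$. Indeed, by (\ref{cong}) we may then take $a$ central. Then $a$, or
$a/\tau(a)$ in the outer case, is a $1$-unit of order dividing $\deg D$, hence
equal to $1$. Thus $a=1$ or $a\in E^*$ respectively.

\smallskip
{\it The inner case.} Here $v(a)=0$. Let $s\in D^*$ induce a generator $\sigma$
of $\Gal(Z/\bar L)$. By (\ref{ershov}) and Hilbert's Theorem 90,
$\Nrd(\bar a)=\sigma(c)/c$ for some $c\in Z^*$. By (F3), $c=\Nrd(\bar b)$ for
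some $b$ of value zero. Dividing $a$ by $sbs^{-1}b^{-1}$, we get
$\Nrd(\bar a)=1$. By (F3) again, $\bar a$ is a product of commutators, and we
divide $a$ by their lifts.

\smallskip
In the outer case we shall choose a symmetric $s\in D^*$ and put $\tau_1=\tau$
and $\tau_2=\Int(s)\circ\tau$. A $\tau_2$-symmetric element is $s$ times a
$\tau$-symmetric one. So every $\bar\tau_i$-symmetric element of $\bar D^*$
lifts, by averaging, to an element of $\Sigma(E)$. It therefore suffices to
reduce to $v(a)=0$ and to write $\bar a$ as a product of such elements.

\smallskip
{\it The outer case with $L/E$ unramified.} Choose $\iota\in L$ of value zero
with $\tau(\iota)=-\iota$. For $x\in D^*$, one of the symmetric elements
$x+\tau(x)$ and $\iota(x-\tau(x))$ has the same value as $x$. So we may assume
that $v(a)=0$, and we may choose a symmetric $s$ inducing a generator $\sigma$
of $\Gal(Z/\bar L)$. Let $r$ be the order of $\sigma$. On $Z$ we have
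$\bar\tau_2\bar\tau_1=\sigma$, and $\bar\tau_1$ is nontrivial on $\bar L$. Hence
$Z/k$ is Galois with group
$$\langle\bar\tau_1,\bar\tau_2\mid
\bar\tau_1^2=\bar\tau_2^2=(\bar\tau_1\bar\tau_2)^r=1\rangle.$$

Put $c=\Nrd(\bar a)$ and $\gamma=c/\bar\tau_1(c)$. Then
$\gamma\,\bar\tau_1(\gamma)=1$, and $N_{Z/\bar L}(\gamma)=1$ by (\ref{ershov}).
So the semilinear maps $\gamma\bar\tau_1$ and $\bar\tau_2$ of $Z$ satisfy the
same three relations. By Galois descent they fix some $c_2\in Z^*$. This means
that $\bar\tau_2$ fixes $c_2$ and $\bar\tau_1$ fixes $c_1=c/c_2$. By (F3) we can
write $\bar a=b_1b_2$ with $\Nrd(b_i)=c_i$, and each $b_i$ is then a product of
$\bar\tau_i$-symmetric elements.

\smallskip
{\it The outer case with $L/E$ ramified.} Now $L_0/E_0$ is ramified. We take
$\varpi$ with $\varpi^2$ a parameter of $E_0$, and note that $\alpha$ and $\chi$
are defined over $E_0$. As $A$ has a unitary involution, its corestriction
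$2\alpha+(\chi,-\varpi^2)$ vanishes. Taking residues gives $\chi=0$. So
$\Gamma_D=\Gamma_L=\Gamma_E+\Z v(\varpi)$, and $\bar D$ is central over $k$, of
the same degree as $D$.

If $D=L$, then $a\in E^*$ and we are done. Otherwise $\bar\tau$ is not the
identity, so there is a skew-symmetric $u\in D$ of value zero. Take $s=\varpi u$.
Multiplying $a$ by an element of $E^*s^\Z$, we get $v(a)=0$. The involutions
$\bar\tau_1$ and $\bar\tau_2=\Int(\bar u)\circ\bar\tau_1$ are of the first kind
and of opposite types (\cite[2.7]{KMRT}). The space $V$ of symmetric elements of
the orthogonal one has dimension greater than $\frac12\dim\bar D$. Hence
$\bar aV\cap V\neq0$, and $\bar a$ is a product of two elements of $V$.
\end{proof}

\section{Groups of type $A_n$ over semi-global fields}\label{global}

Let $K$, $\kappa$ and $F$ be as in the introduction. Let $T$ be the valuation
ring of $K$ and $t$ a parameter. Let $G$ be a simply connected $F$-group of type
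$A_n$ for which $\chr(\kappa)$ is good. In this section we compute
$\Sha_{div}(F,G)$.

Fix a regular projective model $\XX$ of $F$ on which the reduced closed fibre
$X$ and the ramification locus of $A$ together form a divisor with strict normal
crossings. Such a model exists by \cite{Lip}. Call a finite set $\PP$ of closed
points {\it admissible} if it contains the singular points of $X$ and meets each
component of $X$. Let $\UU$ be the set of components of $X\setminus\PP$, and
$\BB$ the set of branches of $X$ at points of $\PP$.

For a point $P\in X$, the field $F_P$ is the fraction field of the complete
local ring $\hat{\mathcal O}_{\XX,P}$. For a branch $\wp$ at $P$, the field
$F_\wp$ is the completion of $F_P$ at $\wp$. For $U\in\UU$, the field $F_U$ is
the fraction field of the $t$-adic completion of
$\bigcap_{P\in U}\mathcal O_{\XX,P}$. Put
$$F_1=\prod_{U\in\UU}F_U,\qquad F_2=\prod_{P\in\PP}F_P,\qquad
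F_0=\prod_{\wp\in\BB}F_\wp.$$
We use three basic results on patching.

\smallskip
\noindent{\bf (P1)} Inside $F_0$ we have $F_1\cap F_2=F$. There is $x\in F$ such
that $F$ is finite over $K(x)$ and $F_i=F\otimes_{K(x)}K_i$. Here $K_1$ is the
fraction field of the $t$-adic completion of $T[x]$, $K_2$ is the fraction field
of $T[[x^{-1}]]$, and $K_0$ is the $t$-adic completion of $K_2$
(\cite[Proposition 3.3]{HHK2}, \cite[\S6]{HH}).

\smallskip
\noindent{\bf (P2)} Let $J$ be a connected rational linear algebraic group over
$F$. Then $J(F_0)=J(F_1)J(F_2)$, and a $J$-torsor which is trivial over $F_1$
and $F_2$ is trivial (\cite[Theorems 3.6 and 3.7]{HHK1}). This applies to
$\G_m$, to $GL_1(A)$ and, by the Cayley transform, to $U(A,\tau)$.

\smallskip
\noindent{\bf (P3)} Consider a torsor under a linear algebraic group over $F$. If
it is trivial over $F_P$ for all points $P\in X$, closed or generic, then it is
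trivial over $F_1$ and $F_2$ for every large enough admissible $\PP$. If it is
trivial over $F_1$ and $F_2$ for some $\PP$, then it is trivial over $F_\nu$ for
all $\nu\in\Omega_F$ (\cite[Corollary 5.9 and Proposition 8.2]{HHK2}).

\begin{lemma}\label{factor}
We have $\Sigma(F_0)\subseteq H(F_1)H(F_2)$.
\end{lemma}

\begin{proof}
As $F_2$ is dense in $F_0$, the group $\Sigma(F_2)$ is dense in $\Sigma(F_0)$.
So it suffices to factor the elements $g\in H(F_0)$ that are close to $1$.

The elements of $K_0$ are the series $\sum_{i\in\Z}c_ix^i$ with $c_i\in K$
bounded and $c_i\to0$ as $i\to+\infty$. The part with $i>0$ lies in $K_1$, and
the rest lies in $K_2$. Choose a $K(x)$-basis of $A$, give $A_{F_0}$ the maximum
norm, and split each coordinate in this way. We obtain an additive decomposition
$y=y_1+y_2$ of the elements $y\in A_{F_0}$, with $y_i\in A_{F_i}$ and
$\|y_i\|\le\|y\|$.

For small $y$, the element $\phi(y)=(1+y)^d/\Nrd(1+y)$ has reduced norm $1$. Its
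power series expansion begins with $1+dy-\Trd(y)$. Therefore
$$\phi(y_1)\,\phi(y_2)\,(1+\Trd(y))=1+dy+f(y),$$
where $f(y)$ is a convergent series in the coordinates of $y_1$ and $y_2$ with
no terms of degree less than two. On a small enough ball about $0$ we have
$\|f(y)-f(y')\|\le\frac12\|y-y'\|$. Since $d\in T^*$, the map
$y\mapsto(g-1-f(y))/d$ is a contraction of this ball whenever $g-1$ lies in it.
Its fixed point gives
$$g=\phi(y_1)\,\phi(y_2)\,z,$$
where $\phi(y_i)\in H(F_i)$, and $z\in H(F_0)$ is central and close to $1$. In
the inner case $z^d=1$, so $z=1$. In the outer case $(z/\tau(z))^d=1$, so
$z\in F_0^*=F_1^*F_2^*$ by (P2), and $F_i^*\subseteq H(F_i)$.
\end{proof}

Let $N_\PP=Q(F)\cap\rho(A_{F_1}^*)\cap\rho(A_{F_2}^*)$, and let $C_\PP$ be the
cokernel of $W(F_1)\times W(F_2)\to W(F_0)$. For $\mu\in N_\PP$, write
$\mu=\rho(a_1)=\rho(a_2)$ with $a_i\in A_{F_i}^*$, and let $\partial_\PP(\mu)$ be
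the class of $a_1^{-1}a_2$ in $C_\PP$. Since $A_{F_0}^*/\Sigma(F_0)$ is abelian,
$\partial_\PP$ is a well defined homomorphism.

\begin{prop}\label{mv}
The map $\partial_\PP$ induces an isomorphism $N_\PP/\rho(A^*)\simeq C_\PP$.
\end{prop}

\begin{proof}
By (P2), every $h\in H(F_0)$ has the form $a_1^{-1}a_2$ with $a_i\in A_{F_i}^*$.
Then $\rho(a_1)=\rho(a_2)$ lies in $Q(F)$ by (P1). So $\partial_\PP$ is onto. It
is clearly trivial on $\rho(A^*)$.

Suppose that $\partial_\PP(\mu)=1$. Changing each $a_i$ by an element of
$H(F_i)$, we get $a_1^{-1}a_2\in\Sigma(F_0)$. By (\ref{factor}), a second such
change gives $a_1=a_2$. This element lies in $A^*$ by (P1), so $\mu\in\rho(A^*)$.
\end{proof}

By (F1), $C_\PP$ is the double coset space in (\ref{D}). So the next result
proves that theorem.

\begin{theorem}\label{main}
For every admissible $\PP$ we have $\Sha_{div}(F,G)\simeq C_\PP$.
\end{theorem}

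\begin{proof}
Let $P$ be a closed point and $R=\hat{\mathcal O}_{\XX,P}$. By the choice of
$\XX$, (\ref{loc}) applies to $R$, and $(\pi)$ can be taken to be any given
branch of $X$ at $P$. A height one prime $\q$ of $R$ meets $\mathcal O_{\XX,P}$
nontrivially, since either $t\in\q$ or $R/\q$ is finite over $T$. By flatness it
lies over a codimension one point of $\XX$. Thus $(F_P)_\q$ contains $F_\nu$ for
some $\nu\in\Omega_F$. If $P$ is a generic point of $X$, then $F_P$ is itself one
of the $F_\nu$.

In the outer case, (\ref{loc})(i), (P3) and (P2) now show that
$\Sha_{div}(F,U(A,\tau))$ is trivial. So in both cases (F2) gives
$$\Sha_{div}(F,G)\simeq N/\rho(A^*),\qquad
N=\{\mu\in Q(F)\mid\mu\in\rho(A_{F_\nu}^*)\text{ for all }\nu\in\Omega_F\}.$$
By (\ref{loc})(ii), and (P3) for the $H$-torsors $\rho^{-1}(\mu)$, the group $N$
is the union of the $N_{\PP'}$ over the admissible sets $\PP'\supseteq\PP$. In
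view of (\ref{mv}), it remains to prove that $N_{\PP'}\subseteq N_\PP$.

Let $\mu'\in N_{\PP'}$. Each point of $\PP'\setminus\PP$ carries exactly one
branch. By (\ref{loc})(iii), $\partial_{\PP'}(\mu')$ has a representative
$(h_\wp)$ with $h_\wp=1$ at these branches. Use (P2) for $\PP$ to write
$(h_\wp)_{\wp\in\BB}=a_1^{-1}a_2$, where $a_1=(a_U)$ and $a_2=(a_P)$. Put
$\mu=\rho(a_1)=\rho(a_2)\in N_\PP$. To compute $\partial_{\PP'}(\mu)$, we may use
$a_U$ both on $U\setminus\PP'$ and at the points of $U\cap\PP'$. The result is
the class of $(h_\wp)$. By (\ref{mv}) for $\PP'$, we get
$\mu'\in\mu\,\rho(A^*)\subseteq N_\PP$.
\end{proof}

\begin{cor}\label{goodred}
If $X$ is regular, then $\Sha_{div}(F,G)$ is trivial. In particular Theorem
\ref{C} holds.
\end{cor}

\begin{proof}
Every point of $\PP$ carries exactly one branch, so $C_\PP$ is trivial by
(\ref{loc})(iii). In the setting of (\ref{C}), the algebra $A$ comes from $K$ and
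can ramify only along the closed fibre. So a smooth model can be taken for $\XX$.
\end{proof}

\begin{remark}\label{period}
As in \cite[Theorems 12.1 and 14.3]{S}, it is enough in (\ref{main}) that
$[L:F]$ times the period of $A$ be invertible in $\kappa$. Indeed, the proof of
(\ref{loc})(i) uses no more than this. The rest of the argument concerns only
the groups $\rho(A_M^*)$ and $W(M)$, and for it we may replace $A$ by its
division algebra.
\end{remark}

\section{Cohomological dimension 1 and 2}\label{cd}

In this section we deduce the two remaining theorems. By (\ref{main}) and (F1),
it suffices in each case to show that $G(F_\wp)/R$ is trivial for every branch
$\wp$ at a closed point $P$. Recall that the residue field of $F_\wp$ is a
complete discretely valued field, whose own residue field $\kappa(P)$ is finite
over $\kappa$.

\begin{proof}[Proof of Theorem \ref{A}]
The residue field of $F_\wp$ has $\cd_{n+1}\le\cd_{n+1}(\kappa)+1\le2$
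(\cite[II.4.3]{Se}). Apply (\ref{vanish}) with $E_0=E=F_\wp$ and its discrete
valuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Give $F_\wp$ the henselian valuation of rank two from \S\ref{orders}. It extends
the valuation of $K$, and its residue field $\kappa(P)$ has $\cd_{n+1}\le2$.
Apply (\ref{vanish}) with $E_0=K$ and $E=F_\wp$.
\end{proof}

\begin{remark}\label{weil}
Let $F'/F$ be a finite separable extension. The divisorial valuations of $F'$
are the extensions of those of $F$, so Shapiro's lemma gives
$\Sha_{div}(F,R_{F'/F}G')=\Sha_{div}(F',G')$. The hypotheses of (\ref{A}) pass to
finite extensions of $F$, and those of (\ref{B}) and (\ref{C}) pass to finite
extensions of $K$. So these theorems also hold for products of Weil restrictions
of groups of type $A_n$. For such groups (\ref{D}) computes the obstruction
factor by factor, on models of the fields $F'$.
\end{remark}

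\end{document}
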